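\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\Eb}{\overline{\mathrm E}}
\newcommand{\D}{\mathrm D}
\newcommand{\Dk}{\mathrm D_{\mathrm k}}
\newcommand{\X}{\mathrm X}
\newcommand{\V}{\mathrm V}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\St}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Concentration without smallness for the Vlasov-Navier-Stokes system on bounded domains}
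\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Vlasov-Navier-Stokes system in a smooth bounded domain of $\R^3$ whose wall is no-slip for the fluid and absorbing for the particles. We prove that the energy of every weak solution is $O(1/t)$, so that the fluid comes to rest and the distribution function concentrates at zero velocity. No smallness of the data and no bound on the local density is assumed. We then establish an alternative: either the local density is bounded for $t\ge1$ and the energy decays exponentially, at the rate of the linearized problem, or the density grows at least like $t^3$ along a sequence of times. The first case occurs for small energy, and also for large energy when the mass of the particles is small. Whether the second case can occur is left open. Finally, we show that no decay estimate depending only on mass and energy can be better than $t^{-4}$.
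\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth, bounded and connected open set, and let $R>0$ be such that $\Omega\subset B(0,R)$. We study the Vlasov-Navier-Stokes system
\begin{align}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p&=j_f-\rho_fu,\qquad \dv\,u=0, &&\text{in }(0,\infty)\times\Omega,\label{NS}\\
\partial_tf+v\cdot\nabla_xf+\dv_v\big((u-v)f\big)&=0, &&\text{in }(0,\infty)\times\Omega\times\R^3,\label{Vl}
\end{align}
where $\rho_f=\int_{\R^3}f\dd v$ and $j_f=\int_{\R^3}vf\dd v$. It models a thin spray: droplets with distribution $f(t,x,v)$ are dragged by a viscous incompressible fluid of velocity $u$, and they act back on it through the Brinkman force $F:=j_f-\rho_fu$.

Global weak solutions exist for data of any size \cite{BGM}. Friction is expected to drive them towards monokinetic states, in which $f$ is a Dirac mass in velocity. Early results in this direction are due to Hamdache \cite{Ham} and Jabin \cite{Jab}. For the present boundary value problem, Ertzbischoff, Han-Kwan and Moussa \cite{EHM} proved this behavior for small data. To our knowledge, for large data in dimension three it was not known that the energy tends to zero. The obstacle is the local density $\rho_f$. The existing proofs need a bound on it to compare the energy with its dissipation, and the general bounds on $\rho_f$ grow exponentially in time.

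\medskip
\textbf{Main contribution of this paper.} We prove concentration in velocity for all weak solutions, by an argument which does not involve $\rho_f$. It rests on a geometric fact: a particle that keeps moving inside a bounded domain must turn, and turning dissipates energy. We also enlarge the class of data for which the convergence is known to be exponential, and we identify what must happen if it is not.

\subsection{Notations and definitions}

We set $\OO=\Omega\times\R^3$. The $L^p$ norm on $\Omega$ or on $\OO$ is written $\|\cdot\|_p$. The spaces $L^2_{\dv}$ and $H^1_{\dv}$ are the closures, in $L^2(\Omega)$ and $H^1(\Omega)$, of the smooth compactly supported solenoidal fields. With $n$ the outer normal, the boundary conditions are
\begin{equation}\label{BC}
u=0\ \text{ on }\partial\Omega,\qquad f=0\ \text{ on }\Sigma^-:=\{(x,v)\in\partial\Omega\times\R^3: v\cdot n(x)<0\}.
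\end{equation}

\begin{definition}[Initial condition]
A pair $(u_0,f_0)$ is \emph{admissible} if $u_0\in L^2_{\dv}$, $0\le f_0\in L^1\cap L^\infty(\OO)$, $|v|^2f_0\in L^1(\OO)$ and the mass $m:=\|f_0\|_1$ is positive. We do not normalize $m$.
\end{definition}

The energy, the dissipation and its kinetic part are
\[
\E=\frac12\|u\|_2^2+\frac12\int_\OO|v|^2f,\qquad \D=\|\nabla u\|_2^2+\Dk,\qquad \Dk=\int_\OO|u-v|^2f .
\]
We use the notion of solution of \cite{EHM}.

\begin{definition}[Weak solution]
A \emph{weak solution} with admissible data $(u_0,f_0)$ is a pair $(u,f)$ such that:
\begin{itemize}
\item $u\in L^\infty_{\rm loc}(\R^+;L^2_{\dv})\cap L^2_{\rm loc}(\R^+;H^1_{\dv})$ is a Leray solution of \eqref{NS} with datum $u_0$, satisfying the strong energy inequality;
\item $0\le f\in L^\infty_{\rm loc}(\R^+;L^1\cap L^\infty(\OO))$ is the renormalized solution of \eqref{Vl}, \eqref{BC} with datum $f_0$ (see Appendix \ref{A:kin});
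\item for $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{EI}
\E(t)+\int_s^t\D\le\E(s).
\end{equation}
\end{itemize}
\end{definition}

We take $u$ weakly continuous in time with values in $L^2$. A time $s$ is \emph{good} if both energy inequalities hold from $s$ and, when $s>0$, $u(s)\in H^1_{\dv}$. Almost every time is good.

\begin{definition}
For $r>0$, let $\mathcal Q_r$ be the family of cubes $r(k+[0,1)^3)$, $k\in\mathbb Z^3$. We set
\[
\NN_r(f_0):=r^3\sum_{Q\in\mathcal Q_r}\|f_0\|_{L^\infty(\Omega\times Q)}.
\]
\end{definition}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $\Omega$ and $R$.

\subsection{Small data and the two-dimensional torus}

\textbullet\ \ On $\mathbb T^3$, Choi and Kwon \cite{CK} obtained exponential decay under an a priori bound on $\rho_f$. Han-Kwan, Moussa and Moyano \cite{HMM} proved such a bound for small data, by a bootstrap on $\int\|\nabla u\|_\infty\dd t$. Small solutions in the whole space are treated by Han-Kwan \cite{HK} and Danchin \cite{Da}, and in a half-space with gravity by Ertzbischoff \cite{Er}. See \cite{LSZ} for inhomogeneous fluids.

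\textbullet\ \ On a bounded domain, the main theorem of \cite{EHM} assumes that $m=1$, $u_0\in H^1_{\dv}$, $|v|^6f_0\in L^1$, and $N_q(f_0):=\|(1+|v|^q)f_0\|_\infty<\infty$ for some $q>3$. It states that if
\begin{equation}\label{EHMsmall}
\varphi\big(1+N_q(f_0)\big)\E(0)<\eps_0,\qquad\|\nabla u_0\|_2<\eps_0,
\end{equation}
for a suitable nondecreasing function $\varphi$ and a small $\eps_0$, then $\rho_f$ is bounded and $\E$ decays exponentially.

\textbullet\ \ The closest large data result is that of Danchin and Shou \cite{DS} on $\mathbb T^2$. They prove algebraic decay, with an exponent proportional to $1/m$, and exponential decay when $\|f_0\|_\infty$ is small. Their proof of algebraic decay combines the linear growth of the entropy with Trudinger's inequality, which has no suitable counterpart in dimension three. Choi and Shvydkoy \cite{CS} prove relaxation of finite energy solutions, in dimensions one and two, for a compressible model with a locally averaged drag.

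\subsection{Main results}

Our first theorem holds for all admissible data.

\begin{theorem}\label{T1}
Let $T_R=8\max(1,R^2)$. Every weak solution satisfies
\begin{equation}\label{main}
\E(t)\le\frac{144\,m+8\,e^{-t/T_R}\,\E(0)}{1+t/T_R}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
For every weak solution,
\[
\mathrm W_1\big(f(t),\rho_f(t)\otimes\delta_{v=0}\big)+\|u(t)\|_2=O(t^{-1/2})\qquad\text{as }t\to\infty,
\]
where $\mathrm W_1$ is the Wasserstein distance on $\overline\Omega\times\R^3$. In particular, every weak limit point of $f(t)$ is of the form $\nu\otimes\delta_{v=0}$, with $\nu$ a nonnegative measure on $\overline\Omega$.
\end{corollary}

To discuss exponential decay, consider for $\varrho\ge0$ and $\lambda\in(0,1)$ the inequality
\begin{equation}\label{P}
\lambda\|\phi\|_2^2+\frac{\lambda}{1-\lambda}\int_\Omega\varrho|\phi|^2\le\|\nabla\phi\|_2^2\qquad\text{for all }\phi\in H^1_{\dv}.
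\end{equation}
For $\varrho\in L^\infty(\Omega)$, let $\lambda_*(\varrho)\in(0,1]$ be the supremum of the $\lambda$ for which it holds. For $\varrho\ne0$, this is the decay rate of the slowest mode of the linearized monokinetic system $\partial_tu-\Delta u+\nabla p=\varrho(w-u)$, $\dv\,u=0$, $\partial_tw=u-w$.

\begin{theorem}\label{T2}
There is $c_*>0$, depending only on $\Omega$ and $R$, with the following property. For every weak solution, $\rho_f\in L^\infty_{\rm loc}((0,\infty);L^\infty(\Omega))$, and exactly one of the following holds.
\begin{enumerate}
\item[\rm(A)] $\sup_{t\ge1}\|\rho_f(t)\|_\infty<\infty$, and there is $\rho^\infty\in L^\infty(\Omega)$ such that, with $\lambda_*=\lambda_*(\rho^\infty)$,
\[
\E(t)=O(e^{-2\lambda_*t}),\qquad\|\rho_f(t)-\rho^\infty\|_{H^{-1}(\Omega)}=O(e^{-\lambda_*t}).
\]
\item[\rm(B)] $\displaystyle\limsup_{t\to\infty}\,t^{-3}\|\rho_f(t)\|_\infty\ge c_*m^{-2}$.
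\end{enumerate}
If $\NN_r(f_0)<\infty$ for some $r>0$, then $\rho_f$ is also bounded on $[0,1]\times\Omega$.
\end{theorem}

\begin{theorem}\label{T3}
There are $\eps\in(0,1)$ and $\kappa>0$, depending only on $\Omega$ and $R$, such that every weak solution satisfies {\rm(A)} provided one of the following conditions holds:
\begin{enumerate}
\item[\rm(i)] $m\,\big(1+\E(0)+\|f_0\|_\infty\big)^\kappa\le\eps$;
\item[\rm(ii)] $\E(0)\,\big(1+\NN_r(f_0)\big)^{40}\le\eps$, where $r=\E(0)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (i) allows any $u_0\in L^2_{\dv}$. For $r\le1$ and $q>3$ one has $\NN_r(f_0)\le C_qN_q(f_0)$. Hence case (ii) contains the main theorem of \cite{EHM}, with a polynomial $\varphi$, and it needs no assumption on $\nabla u_0$ or on the sixth moment. We have not optimized the exponents.

The quantity $\NN_r$ is also better suited to unit mass. By \eqref{rho53} below, $m=1$ forces $N_q(f_0)\ge c\,\E(0)^{-3/2}$, so the two factors in \eqref{EHMsmall} compete. In contrast, let $g\ge0$ be bounded, compactly supported and of mass $1$. Then (ii) holds for $f_0=a^{-3}g(x,v/a)$ and $\|u_0\|_2\le a$, as soon as $a$ is small.
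\end{remark}

The bound \eqref{main} depends on the data only through mass and energy. No bound of this kind can be exponential.

\begin{proposition}\label{P:slow}
For every $T\ge1$ there is $f_0\in\mathcal C_c^\infty(\OO)$, with $m=1$, such that every weak solution with data $(0,f_0)$ satisfies $\E(0)\le1$ and $\E(T)\ge c\,T^{-4}$.
\end{proposition}

\begin{remark}
The statement one would like to have is that (A) holds for all admissible data. We neither prove nor disprove it. In case (B) we have Theorem \ref{T1} and Corollary \ref{C1}, but we do not know whether $\rho_f(t)$ converges. The best exponent in a bound depending only on mass and energy lies between $1$ and $4$, and we do not determine it.
\end{remark}

\textbf{Strategy and outline of the paper.} In Section \ref{S:energy} we prove Theorem \ref{T1} with the moment $\int|x-tv|^2f$. This moment was used by Perthame \cite{Pe} and by Illner and Rein \cite{IR} to quantify dispersion in the whole space. Here absorption gives its boundary term a good sign, and the boundedness of $\Omega$ turns it into a bound on the kinetic energy.

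Section \ref{S:traj} contains pointwise bounds on $f$. In particular, absorption removes all large velocities at positive times. In Section \ref{S:prep} we use this to show that $u\in L^1_{\rm loc}(\R^+;L^\infty)$ under the sole assumption of admissibility, and we give a Lipschitz estimate for $u$. Theorem \ref{T2} is proved in Section \ref{S:alt}.

Section \ref{S:boot} is a bootstrap in the spirit of \cite{HMM,EHM}, which proves Theorem \ref{T3}. As in \cite{DS}, large fluid velocities are handled by waiting until the unconditional decay has made the energy small. Proposition \ref{P:slow} is proved in Section \ref{S:slow}. The results quoted from the literature are stated in the Appendix.

\section{Energy dissipation: concentration for all data}\label{S:energy}

From now on $(u,f)$ is a weak solution. Let $\Eb(t)$ be the infimum of $\E(s)$ over the good times $s\le t$. By \eqref{EI}, $\Eb$ is nonincreasing, $\E\le\Eb$ everywhere with equality at good times, and
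\begin{equation}\label{EI2}
\Eb(t)+\int_s^t\D\le\Eb(s)\qquad\text{for all }0\le s\le t .
\end{equation}
We write $\TT=\partial_t+v\cdot\nabla_x+(u-v)\cdot\nabla_v$.

\begin{lemma}\label{L:test}
Let $\psi$ be locally Lipschitz on $[s,t]\times\overline\Omega\times\R^3$. Assume that $0\le\psi\le C_\psi(1+|v|^2)$ and that $f\,\TT\psi$ is integrable. Then
\[
\int_\OO f(t)\psi(t)\le\int_\OO f(s)\psi(s)+\int_s^t\!\!\int_\OO f\,\TT\psi .
\]
In particular $\|f(t)\|_1\le m$.
\end{lemma}

\begin{proof}
For smooth $\psi$ with compact support in $v$, this is Green's formula \eqref{green}, whose boundary term is nonnegative. Since $f$ is bounded and $u$ is integrable, mollification extends the inequality to Lipschitz $\psi$ with compact support in $v$. In general, apply it to $\psi\,\chi(v/n)$, where $\chi$ is a cutoff equal to $1$ on the unit ball. The term containing $\nabla\chi$ is at most a constant times
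\[
\int_s^t\!\!\int_{|v|\ge n}f\,|u-v|(1+|v|),
\]
which tends to $0$ by \eqref{EI} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}\label{P:virial}
For all $t\ge\tau>0$,
\begin{equation}\label{virial}
\frac12\int_\OO|v|^2f(t)\le\frac{4R^2m}{\tau^2}+\frac\tau3\int_{t-\tau}^t\D .
\end{equation}
\end{proposition}

\begin{proof}
Put $s=t-\tau$. For $\sigma\in[s,t]$, let $z=x-(\sigma-s)v$ and $I(\sigma)=\int_\OO|z|^2f(\sigma)$. We have $\TT z=-(\sigma-s)(u-v)$. Lemma \ref{L:test} with $\psi=|z|^2$ and the Cauchy-Schwarz inequality give
\[
I(\sigma)\le R^2m+2\int_s^\sigma(\sigma'-s)\,\D(\sigma')^{1/2}I(\sigma')^{1/2}\dd\sigma' .
\]
Consequently
\[
I(t)^{1/2}\le R\sqrt m+\int_s^t(\sigma-s)\D^{1/2}\dd\sigma\le R\sqrt m+\Big(\frac{\tau^3}3\int_s^t\D\Big)^{1/2}.
\]
At time $t$ we have $\tau|v|\le R+|z|$ on $\OO$. Hence
\[
\Big(\int_\OO|v|^2f(t)\Big)^{1/2}\le\frac{2R\sqrt m}\tau+\Big(\frac\tau3\int_s^t\D\Big)^{1/2},
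\]
and \eqref{virial} follows by squaring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\tau_0=\max(1,R)$, $\tau\ge\tau_0$ and $a=4R^2m/\tau^2$. Fix $s\ge0$. Poincar\'e's inequality gives $\|u\|_2^2\le R^2\D$. With \eqref{virial}, we get for almost every $\sigma\in[s+\tau,s+2\tau]$
\[
\Eb(s+2\tau)\le\E(\sigma)\le\frac{R^2}2\D(\sigma)+a+\frac\tau3\int_s^{s+2\tau}\D .
\]
We average in $\sigma$, and use $R^2/(2\tau)+\tau/3\le\tau$ and \eqref{EI2}. This yields
\[
\Eb(s+2\tau)\le a+\tau\big(\Eb(s)-\Eb(s+2\tau)\big),
\quad\text{that is,}\quad
\Eb(s+2\tau)-a\le\frac{\tau}{1+\tau}\big(\Eb(s)-a\big).
\]
Iterate this $\lfloor h/(2\tau)\rfloor$ times. Since $1+1/\tau\le2$ and $\log(1+1/\tau)\ge1/(2\tau)$, we obtain
\begin{equation}\label{step}
\Eb(s+h)\le\frac{4R^2m}{\tau^2}+2e^{-h/(4\tau^2)}\,\Eb(s)\qquad(s,h\ge0,\ \tau\ge\tau_0).
\end{equation}

Now fix $t\ge0$, and set $t_k=t/2+4\tau_0^2(4^k-1)$ and $e_k=4^k\Eb(t_k)$. Taking $s=0$, $h=t/2$ and $\tau=\tau_0$ in \eqref{step} gives
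\[
e_0\le4m+2e^{-t/T_R}\E(0).
\]
Next take $s=t_k$, $\tau=2^k\tau_0$ and $h=12\tau^2=t_{k+1}-t_k$. As $2e^{-3}<1/8$, we find $e_{k+1}\le16m+e_k/2$. Thus $e_k\le32m+e_0$ for all $k$.

If $k$ is the largest integer with $t_k\le t$, then $4^{k+1}>1+t/T_R$. Therefore
\begin{equation}\label{mainbar}
\E(t)\le\Eb(t)\le4^{-k}e_k\le\frac{144m+8e^{-t/T_R}\E(0)}{1+t/T_R},
\end{equation}
which is the claim.
\end{proof}

Corollary \ref{C1} follows, because the coupling $(x,v)\mapsto(x,0)$ gives
\[
\mathrm W_1\big(f,\rho_f\otimes\delta_{v=0}\big)\le\int_\OO|v|f\le(2m\E)^{1/2}.
\]

We shall also need the following form of the conditional decay estimate of \cite{CK,EHM}.

\begin{lemma}\label{L:cond}
Let $\lambda:[s,t]\to(0,1)$ be measurable. If \eqref{P} holds for $\lambda(\sigma)$ and $\rho_f(\sigma)$ at almost every time $\sigma$, then
\[
\Eb(t)\le\Eb(s)\exp\Big(-2\int_s^t\lambda\Big).
\]
There is $c_0=c_0(\Omega)>0$ such that one can always take $\lambda=c_0/(1+\|\rho_f\|_{3/2})$.
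\end{lemma}

\begin{proof}
We have $|u-v|^2\ge\lambda|v|^2-\frac{\lambda}{1-\lambda}|u|^2$. So \eqref{P} with $\phi=u$ gives $\D\ge2\lambda\E=2\lambda\Eb$ almost everywhere. By \eqref{EI2} and monotonicity,
\[
\Eb(\sigma')\Big(1+2\int_\sigma^{\sigma'}\lambda\Big)\le\Eb(\sigma)\qquad(s\le\sigma\le\sigma'\le t).
\]
Multiplying these inequalities along finer and finer partitions of $[s,t]$ proves the estimate. The last assertion follows from the inequalities of H\"older, Sobolev and Poincar\'e.
\end{proof}

\section{The particle trajectories}\label{S:traj}

The first lemma only requires a bounded velocity field.

\begin{lemma}\label{L:bdd}
Let $\tau=t-s>0$, and assume that $U:=\int_s^t\|u\|_\infty<\infty$.
\begin{enumerate}
\item[\rm(a)] $f(t)$ vanishes for $|v|>2R/\tau+U$.
\item[\rm(b)] If $f(s)$ vanishes for $|v|>L$, then $f(t)$ vanishes for $|v|>e^{-\tau}L+\int_s^te^{\sigma-t}\|u(\sigma)\|_\infty\dd\sigma$.
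\item[\rm(c)] If $\NN_r(f(s))<\infty$, then $f(t,x,v)\le h(v)$ for a function $h$ with
\[
\int_{\R^3}h\le(1+2e^\tau U/r)^3\NN_r(f(s)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By cutting off and mollifying in $x$, we approximate $u$ by fields $u_n$ which are smooth and compactly supported in $\Omega$, and satisfy $\|u_n(\sigma)\|_\infty\le\|u(\sigma)\|_\infty$. The bounds we prove for the corresponding solutions are pointwise and independent of $n$. They pass to the limit by the stability property of Appendix \ref{A:kin}. We may therefore use the representation formula \eqref{rep}.

Consider a characteristic $(\X,\V)$ which stays in $\Omega$ on $[s,t]$ and ends at $(x,v)$. The quantity $\X(\sigma)-(e^{\sigma-s}-1)\V(\sigma)$ has derivative $-(e^{\sigma-s}-1)u_n(\sigma,\X(\sigma))$. Hence
\[
(e^\tau-1)|v|\le2R+(e^\tau-1)U,
\]
which gives (a). Moreover,
\[
v=e^{-\tau}\V(s)+\int_s^te^{\sigma-t}u_n(\sigma,\X(\sigma))\dd\sigma .
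\]
This gives (b). It also shows that $|e^\tau v-\V(s)|\le e^\tau U$, so that (c) holds with
\[
h(v)=e^{3\tau}\sum_{Q\in\mathcal Q_r}\|f(s)\|_{L^\infty(\Omega\times Q)}\,\mathbf 1_{\{\mathrm{dist}(e^\tau v,Q)\le e^\tau U\}}.\qedhere
\]
\end{proof}

The second lemma is the change of variables of Bardos and Degond \cite{BD}, in the form used in \cite{HMM,EHM}. We include the short proof.

\begin{lemma}\label{L:lip}
If $\int_T^t\|\nabla u\|_\infty\le1/8$ and $f(T,x,v)\le h(v)$, then $\|\rho_f(t)\|_\infty\le2\int_{\R^3}h$.
\end{lemma}

\begin{proof}
Consider the characteristics ending at $(x,v)$ and $(x,v')$ at time $t$. Let $\xi(s)$ and $\eta(s)$ be the differences of their positions and of their velocities, and let $Z=\sup_{[T,t]}e^s|\eta(s)|$. Since $\xi(t)=0$, we have $|\xi(s)|\le Ze^{-s}$. Hence
\[
|e^s\eta(s)-e^t(v-v')|\le\int_s^te^\sigma\|\nabla u(\sigma)\|_\infty|\xi(\sigma)|\dd\sigma\le Z/8 .
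\]
It follows that $Z\le\frac87e^t|v-v'|$, and then that $|\eta(T)|\ge\frac67e^{t-T}|v-v'|$. Thus $v\mapsto\V(T)$ is injective, and its inverse is Lipschitz with constant $\frac76e^{T-t}$. By \eqref{rep},
\[
\rho_f(t,x)\le e^{3(t-T)}\int_{\R^3}h(\V(T))\dd v\le(7/6)^3\int_{\R^3}h\le2\int_{\R^3}h.\qedhere
\]
\end{proof}

\section{Preparation for the bootstrap}\label{S:prep}

By \eqref{mom} and the Cauchy-Schwarz inequality, at almost every time,
\begin{gather}
\|\rho_f\|_{5/3}\le C\|f\|_\infty^{2/5}\E^{3/5},\qquad\|j_f\|_{5/4}\le C\|f\|_\infty^{1/5}\E^{4/5},\label{rho53}\\
\|F\|_{2p/(p+1)}\le\|\rho_f\|_p^{1/2}\Dk^{1/2}\qquad(1\le p\le\infty).\label{FCS}
\end{gather}
In particular $F\in L^2_{\rm loc}(\R^+;L^{5/4})$, while $u\cdot\nabla u\in L^1_{\rm loc}(\R^+;L^{3/2})$. Let $\St$ be the Stokes operator and $\mathbb P$ the Leray projector. Testing \eqref{NS} against the eigenfunctions of $\St$ gives, for all $0\le s\le t$,
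\begin{equation}\label{duh}
u(t)=e^{-(t-s)\St}u(s)+\int_s^te^{-(t-\sigma)\St}\,\mathbb P\big(F-u\cdot\nabla u\big)(\sigma)\dd\sigma .
\end{equation}

\subsection{Local estimates}

The $L^1_tL^\infty_x$ regularity of Leray solutions goes back to \cite{FGT}. We obtain it here through an endpoint Lorentz estimate of the type used by Yamazaki \cite{Ya}.

\begin{lemma}\label{L:stokes}
For $(p,q)=(5/4,7)$ and for $(p,q)=(8/5,\infty)$, and all $0\le s\le t$,
\[
\int_s^t\|u\|_q\le C\Big(\Eb(s)^{1/2}+\Eb(s)+\int_s^t\|F\|_p\Big).
\]
\end{lemma}

\begin{proof}
We use \eqref{duh} and \eqref{semi}. For $u(s)\in L^2$, the singularity in time is at worst $t^{-3/4}$. For $F$, it is $t^{-69/70}$ in the first case and $t^{-15/16}$ in the second. All of these are integrable.

It remains to treat the convection term. Let $K(\cdot,g)$ be the $K$-functional of the couple $(L^{5/4},L^2)$. By \eqref{semi},
\[
\|e^{-t\St}\mathbb Pg\|_\infty\le Ct^{-6/5}K(t^{9/20},g).
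\]
Since $(L^{5/4},L^2)_{4/9,1}=L^{3/2,1}$, we get
\[
\int_0^\infty\|e^{-t\St}\mathbb Pg\|_\infty\dd t\le C\int_0^\infty y^{-4/9}K(y,g)\frac{\dd y}y\le C\|g\|_{L^{3/2,1}} .
\]
H\"older's inequality in Lorentz spaces and the embedding $H^1_0\subset L^{6,2}$ give $\|u\cdot\nabla u\|_{L^{3/2,1}}\le C\|\nabla u\|_2^2$. By Fubini's theorem and \eqref{EI2}, the convection term contributes at most $C\Eb(s)$ in $L^1(s,t;L^\infty)$.
\end{proof}

\begin{proposition}\label{P:local}
For every $s\ge0$,
\[
\int_s^{s+1}\|u\|_\infty\le C\Lambda^{21},\qquad\text{where }\Lambda=1+\Eb(s)+\|f(s)\|_\infty .
\]
\end{proposition}

\begin{proof}
The argument is invariant under time translation, so we write it for $s=0$. On $[0,1]$ we have $\|f\|_\infty\le e^3\Lambda$.

\textbullet\ \ We first show that $U_\delta:=\int_\delta^1\|u\|_\infty$ is finite for $\delta\in(0,1)$. In this step the constants may depend on the solution. By Lemma \ref{L:stokes}, $u\in L^1(0,1;L^7)$. Let
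\[
b=e^t-1,\qquad y=x-bv,\qquad J_n(t)=\int_\OO\min(|y|,n)^4f(t).
\]
We have $\TT y=-bu$. Lemma \ref{L:test} gives
\[
J_n(t)\le R^4m+4\int_0^tb\int_\Omega|u|\int_{|y|<n}|y|^3f\dd v\dd x\dd\sigma .
\]
At fixed $x$, we apply \eqref{mom} in the variable $y$, for which $\dd v=b^{-3}\dd y$:
\[
\int_{|y|<n}|y|^3f\dd v\le Cb^{-3/7}\Big(\int_{|y|<n}|y|^4f\dd v\Big)^{6/7}.
\]
By H\"older's inequality, $J_n(t)\le R^4m+C\int_0^t\|u\|_7J_n^{6/7}$. Thus $J_n$ is bounded on $[0,1]$, uniformly in $n$. Letting $n\to\infty$, we find $\int_\OO|v|^4f(t)\le Ct^{-4}$.

By \eqref{mom}, $\rho_f$ is then bounded in $L^{7/3}$ and $j_f$ in $L^{7/4}$ on $[\delta,1]$. Since $u\in L^2(0,1;L^6)$, we have $\rho_fu\in L^2(\delta,1;L^{42/25})$. Both $7/4$ and $42/25$ exceed $8/5$. Hence $F\in L^1(\delta,1;L^{8/5})$, and $U_\delta<\infty$ by Lemma \ref{L:stokes}.

\textbullet\ \ We now bound $U_\delta$ independently of $\delta$. For $t\in(\delta,1)$, Lemma \ref{L:bdd}(a) gives
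\[
\|j_f(t)\|_\infty\le C\Lambda\big((t-\delta)^{-1}+U_\delta\big)^4 .
\]
Together with \eqref{rho53}, this yields
\begin{align*}
\|j_f\|_{8/5}&\le\|j_f\|_{5/4}^{25/32}\|j_f\|_\infty^{7/32}\le C\Lambda\big((t-\delta)^{-1}+U_\delta\big)^{7/8},\\
\|\rho_fu\|_{8/5}&\le\|\rho_f\|_{5/3}\|u\|_2^{1/20}\|u\|_\infty^{19/20}\le C\Lambda^{41/40}\|u\|_\infty^{19/20}.
\end{align*}
Lemma \ref{L:stokes} gives $1+U_\delta\le C\Lambda^{41/40}(1+U_\delta)^{19/20}$. As $U_\delta$ is finite, $U_\delta\le C\Lambda^{41/2}$. We conclude by letting $\delta\to0$.
\end{proof}

\begin{corollary}\label{C:local}
On compact subintervals of $(0,\infty)$, the function $f$ is bounded and has bounded support in velocity. For $t\ge1$, $f(t)$ vanishes for
\[
|v|>C\big(1+\E(0)+e^{3t}\|f_0\|_\infty\big)^{21}.
\]
If $\NN_r(f_0)<\infty$ for some $r>0$, then $\rho_f$ is bounded on $[0,1]\times\Omega$.
\end{corollary}

\begin{proof}
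Combine Proposition \ref{P:local} with Lemma \ref{L:bdd}(a) and (c), taking $s=\max(0,t-1)$.
\end{proof}

\subsection{Lipschitz estimate for the fluid velocity}

Let $\eps_1\in(0,1)$ be the constant of Appendix \ref{A:strong}.

\begin{lemma}\label{L:grad}
Let $T>0$ be a good time and $T<T'\le\infty$. Assume that
\[
\beta^2:=\|\nabla u(T)\|_2^2+\int_T^{T'}\|F\|_2^2\le\eps_1 .
\]
Then
\[
\|u\|_{L^2(T,T';L^\infty)}\le C\beta,\qquad\int_T^{T'}\|\nabla u\|_\infty\le C\Big(\beta+\int_T^{T'}\|F\|_4\Big).
\]
\end{lemma}

\begin{proof}
By Appendix \ref{A:strong}, $\int_T^{T'}\|u\|_{H^2}^2\le C\beta^2$. This gives the first bound. We also have
\[
\|u\cdot\nabla u\|_4\le C\|u\|_{H^2}^2,\qquad\|u(T)\|_4\le C\beta .
\]
By \eqref{semi}, $\|\nabla e^{-t\St}\mathbb Pg\|_\infty\le Ct^{-7/8}e^{-ct}\|g\|_4$. This kernel is integrable on $\R^+$, so the second bound follows from \eqref{duh}.
\end{proof}

To estimate the Brinkman force, suppose that $f(T)$ vanishes for $|v|>L$, and set for $t\ge T$
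\begin{equation}\label{W}
W(t)=\|u(t)\|_\infty+Le^{T-t}+\int_T^te^{\sigma-t}\|u(\sigma)\|_\infty\dd\sigma .
\end{equation}
By Lemma \ref{L:bdd}(b), $|u-v|\le W(t)$ wherever $f(t)>0$. Hence $\|F\|_\infty\le\|\rho_f\|_\infty W$. With \eqref{FCS}, we obtain
\begin{equation}\label{FW}
\|F\|_2^2\le\|\rho_f\|_\infty\Dk,\qquad\|F\|_4\le\|\rho_f\|_\infty^{3/4}W^{1/2}\Dk^{1/4},\qquad\Dk\le mW^2 .
\end{equation}
Young's convolution inequality gives
\begin{equation}\label{Wp}
\|W\|_{L^p(T,T')}\le L+2\|u\|_{L^p(T,T';L^\infty)}\qquad(p=1,2).
\end{equation}

\section{Proof of Theorem \ref{T2}}\label{S:alt}

The local bounds on $\rho_f$ are contained in Corollary \ref{C:local}, and (A) and (B) exclude each other. We set $c_*=(c_0/12)^3$, with $c_0$ from Lemma \ref{L:cond}. We assume that (B) fails and prove (A). In this section the constants may depend on the solution.

\medskip
\textbullet\ \ \emph{The density is bounded.} For large $t$ we have $\|\rho_f(t)\|_\infty\le c_*m^{-2}t^3$, and so
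\[
\|\rho_f(t)\|_{3/2}\le m^{2/3}\|\rho_f(t)\|_\infty^{1/3}\le c_0t/12 .
\]
Lemma \ref{L:cond} therefore applies with $\lambda\ge6/t$ for large $t$. This gives $\Eb(t)\le Ct^{-12}$, and hence $\int_t^{2t}\D\le Ct^{-12}$.

By \eqref{FCS}, $\|F\|_2^2\le Ct^3\D$ is integrable at infinity. So is $\|\nabla u\|_2^2$. We can thus choose a large good time $T$ for which Lemma \ref{L:grad} applies with $T'=\infty$. Corollary \ref{C:local} provides a bound $L$ on the velocities at time $T$, and $W\in L^2(T,\infty)$ by \eqref{Wp}. For $t\ge T$, \eqref{FW} and H\"older's inequality give
\[
\int_t^{2t}\|F\|_4\le Ct^{9/4}\,t^{1/2}\,\|W\|_{L^2(T,\infty)}^{1/2}\Big(\int_t^{2t}\D\Big)^{1/4}\le Ct^{-1/4}.
\]
Summing over dyadic intervals and using Lemma \ref{L:grad}, we find $\nabla u\in L^1(T,\infty;L^\infty)$.

Choose $T_1\ge T$ with $\int_{T_1}^\infty\|\nabla u\|_\infty\le1/8$. The function $f(T_1)$ is bounded and has bounded support, so Lemma \ref{L:lip} bounds $\rho_f$ on $[T_1,\infty)$. By Corollary \ref{C:local}, $\rho_f$ is bounded on $[1,\infty)$.

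\medskip
\textbullet\ \ \emph{The density converges.} Lemma \ref{L:cond} now gives $\Eb(t)\le Ce^{-ct}$. Since $u\in L^2(T,\infty;L^\infty)$, Lemma \ref{L:bdd}(b) bounds the velocities uniformly for $t\ge T$. So $j_f$ is bounded for $t\ge T$. Also
\[
\|j_f\|_2^2\le2\|\rho_f\|_\infty\E .
\]
By interpolation, $\|j_f(t)\|_3\le Ce^{-ct}$. As $\partial_t\rho_f+\dv\,j_f=0$ in $\Omega$, $\rho_f(t)$ converges exponentially fast in $W^{-1,3}(\Omega)$ to a limit $\rho^\infty$, which is nonnegative and bounded.

For $\phi\in H^1_0(\Omega)$ we have $|\phi|^2\in W^{1,3/2}_0(\Omega)$, with norm at most $C\|\nabla\phi\|_2^2$. Hence, for large $t$,
\begin{equation}\label{theta}
\Big|\int_\Omega(\rho_f(t)-\rho^\infty)|\phi|^2\Big|\le\theta(t)^2\|\nabla\phi\|_2^2,\qquad\theta(t)=Ce^{-ct}<1 .
\end{equation}

\textbullet\ \ \emph{The rate.} Let $\lambda(t)=(1-\theta(t))\lambda_*$. For $\lambda'\in(0,1)$, replacing $\lambda'$ by $(1-\theta)\lambda'$ multiplies both coefficients on the left of \eqref{P} by at most $1-\theta$. Letting $\lambda'\uparrow\lambda_*$, we get
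\[
\lambda\|\phi\|_2^2+\frac\lambda{1-\lambda}\int_\Omega\rho^\infty|\phi|^2\le(1-\theta)\|\nabla\phi\|_2^2 .
\]
Moreover $\lambda/(1-\lambda)\le1/\theta$. In view of \eqref{theta}, inequality \eqref{P} holds for $\lambda(t)$ and $\rho_f(t)$. As $\theta$ is integrable, Lemma \ref{L:cond} gives $\E(t)\le Ce^{-2\lambda_*t}$. Finally, for $t\ge1$,
\[
\|\rho_f(t)-\rho^\infty\|_{H^{-1}}\le\int_t^\infty\|j_f\|_2\le Ce^{-\lambda_*t}.
\]
This completes the proof. \qed

\section{The bootstrap and the proof of Theorem \ref{T3}}\label{S:boot}

Both cases of Theorem \ref{T3} reduce to the following criterion.

\begin{proposition}\label{P:boot}
There is $\eps_2\in(0,1)$, depending only on $\Omega$ and $R$, with the following property. Let $T\ge1$ be a good time and let $N,L\ge1$. Assume that $f(T,x,v)\le h(v)$ with $\int_{\R^3}h\le N$, that $f(T)$ vanishes for $|v|>L$, and that
\[
\|\nabla u(T)\|_2\le\eps_2,\qquad\min\big(m,\E(T)\big)\,N^4L^4\le\eps_2 .
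\]
Then $\|\rho_f(t)\|_\infty\le2N$ for all $t\ge T$. In particular {\rm(A)} holds.
\end{proposition}

\begin{proof}
By Corollary \ref{C:local}, the function
\[
\Phi(t)=\int_T^t\big(\|F\|_2^2+\|F\|_4\big)
\]
is finite and continuous on $[T,\infty)$. By Lemma \ref{L:grad}, there is $\delta=\delta(\Omega)>0$ such that the conditions $\|\nabla u(T)\|_2\le\delta$ and $\Phi(t)\le\delta$ imply
\[
\int_T^t\|\nabla u\|_\infty\le\frac18,\qquad\|u\|_{L^2(T,t;L^\infty)}\le1 .
\]
We take $\eps_2\le\delta$ and suppose that $\Phi(t)\le\delta$. Then $\rho_f\le2N$ on $[T,t]$, by Lemma \ref{L:lip}. Since $\|u\|_\infty\le2R\|\nabla u\|_\infty$, \eqref{Wp} bounds $W$ by $CL$ in both $L^1(T,t)$ and $L^2(T,t)$. From \eqref{FW} we deduce
\begin{equation}\label{Phi}
\Phi(t)\le2N\int_T^t\Dk+CN^{3/4}L^{1/2}\Big(\int_T^t\Dk^{1/2}\Big)^{1/2}.
\end{equation}

If $mN^4L^4\le\eps_2$, we use $\Dk\le mW^2$ in \eqref{Phi} and obtain
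\[
\Phi(t)\le C\big(NmL^2+N^{3/4}Lm^{1/4}\big)\le C\eps_2^{1/4}.
\]

If $\E(T)N^4L^4\le\eps_2$, we use Lemma \ref{L:cond}, which gives $\Eb(s)\le\E(T)e^{-c(s-T)/N}$ on $[T,t]$. Cut $[T,t]$ into intervals of length $N$, the last one possibly shorter. Applying the Cauchy-Schwarz inequality and \eqref{EI2} on each of them, we find $\int_T^t\D^{1/2}\le C(N\E(T))^{1/2}$. Hence
\[
\Phi(t)\le C\big(N\E(T)+NL^{1/2}\E(T)^{1/4}\big)\le C\eps_2^{1/4}.
\]

For $\eps_2$ small, $\Phi(t)\le\delta$ therefore implies $\Phi(t)\le\delta/2$. By continuity, $\Phi\le\delta/2$ on $[T,\infty)$, and the bound on $\rho_f$ holds for all $t\ge T$. Theorem \ref{T2} then gives (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} under {\rm(i)}]
Let $\Lambda=1+\E(0)+\|f_0\|_\infty$ and
\[
T_0=1+T_R\log(32\Lambda/\eps_2^2).
\]
We take $\eps\le\eps_2^2/576$. Then \eqref{mainbar} gives $\Eb(T_0)\le\eps_2^2/2$. By \eqref{EI2}, there is a good time $T\in(T_0,T_0+1)$ with $\|\nabla u(T)\|_2\le\eps_2$.

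By Corollary \ref{C:local}, $f(T)$ vanishes for $|v|>L:=C(e^{3T}\Lambda)^{21}$. Thus
\[
f(T,x,v)\le h(v):=e^{3T}\Lambda\,\mathbf 1_{|v|\le L},\qquad\int_{\R^3}h\le N:=Ce^{3T}\Lambda L^3 .
\]
Since $e^{3T}\le C\Lambda^{3T_R}$, we have $N^4L^4\le C\Lambda^\kappa$ for some $\kappa$ depending only on $R$. Under (i) with $\eps$ small, Proposition \ref{P:boot} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} under {\rm(ii)}]
Let $r=\E(0)^{1/2}\le1$ and $N_0=1+\NN_r(f_0)$. Let $U=\int_0^2\|u\|_\infty$, which is finite by Proposition \ref{P:local}, and set $Y=1+U/r$.

We have $\|f_0\|_\infty\le r^{-3}N_0$. So \eqref{rho53} and Lemma \ref{L:bdd}(c) give, on $[0,2]$,
\[
\|\rho_f\|_{5/3}\le CN_0^{2/5},\qquad\|\rho_f\|_\infty\le CN_0Y^3 .
\]
By \eqref{FCS} and interpolation,
\[
\|F\|_{8/5}\le\|\rho_f\|_{5/3}^{5/24}\|\rho_f\|_\infty^{7/24}\,\D^{1/2}\le CN_0^{3/8}Y^{7/8}\,\D^{1/2}.
\]
As $\int_0^2\D^{1/2}\le\sqrt2\,r$, Lemma \ref{L:stokes} yields $Y\le CN_0^{3/8}Y^{7/8}$, that is, $Y\le CN_0^3$. In particular $U\le CrN_0^3\le C$, by (ii).

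Choose a good time $T\in(1,2)$ with $\|\nabla u(T)\|_2^2\le2\E(0)$. By Lemma \ref{L:bdd}(a) and (c), the pointwise hypotheses of Proposition \ref{P:boot} hold with $L=C$ and $N=CN_0^{10}$. Then
\[
\E(T)N^4L^4\le C\,\E(0)N_0^{40}\le C\eps ,
\]
and the proposition applies when $\eps$ is small.
\end{proof}

\section{Slowly decaying solutions}\label{S:slow}

A small cloud of unit mass transfers its momentum to the fluid only slowly. This is the idea behind Proposition \ref{P:slow}.

\begin{proof}[Proof of Proposition \ref{P:slow}]
Fix $x_0\in\Omega$, a unit vector $\omega$, and a solenoidal field $\phi_1\in\mathcal C_c^\infty(B(0,2))$ equal to $\omega$ on $B(0,1)$. For a small $\gamma=\gamma(\Omega)>0$, set
\[
r=\gamma/T,\qquad a=\gamma^2/T^2,\qquad\phi(x)=\phi_1\big((x-x_0)/r\big).
\]
Then $\phi$ is compactly supported in $\Omega$, and
\[
\|\nabla\phi\|_\infty\le C/r,\qquad\|\nabla\phi\|_2\le Cr^{1/2}.
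\]
Let $f_0\ge0$ be smooth, of mass $1$, and supported in $B(x_0,r)\times B(a\omega,a/2)$. Let $u_0=0$. Then $\E(0)\le\frac98a^2\le1$.

Consider $P(t)=\int_\Omega(u+j_f)(t)\cdot\phi$, so that $P(0)\ge a/2$. We test \eqref{NS} against $\phi$, and \eqref{Vl} against $v\cdot\phi(x)$, with a cutoff in $v$ which is removed as in Lemma \ref{L:test}. There is no boundary term, and the drag terms cancel:
\[
P(T)-P(0)=\int_0^T\!\!\int_\Omega\Big(u\otimes u+\int_{\R^3}v\otimes v\,f\dd v-\nabla u\Big):\nabla\phi .
\]
By \eqref{EI},
\[
|P(T)-P(0)|\le C\Big(\frac{Ta^2}r+a\,(rT)^{1/2}\Big)=Ca\,(\gamma+\gamma^{1/2})\le\frac a4
\]
if $\gamma$ is small. Therefore $a/4\le P(T)\le C\,\E(T)^{1/2}$, which gives $\E(T)\ge c\,T^{-4}$.
\end{proof}

\appendix
\section{Appendix}

References to \cite{EHM} follow the numbering of its first arXiv version.

\subsection{The kinetic boundary value problem}\label{A:kin}

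The following facts are taken from \cite[Appendix A.1 and Proposition 3.2]{EHM}; see also \cite{BGM,BF}.

Let $u\in L^1_{\rm loc}(\R^+;W^{1,1}(\Omega))$ and $0\le f_0\in L^1\cap L^\infty(\OO)$. Equation \eqref{Vl} with the absorption condition has a unique weak solution in $L^\infty_{\rm loc}(\R^+;L^1\cap L^\infty)$. It is renormalized, nonnegative, and continuous in time with values in $L^1_{\rm loc}(\overline\Omega\times\R^3)$. It has a bounded nonnegative trace $\mathrm{tr}f$, which vanishes on $\Sigma^-$. For smooth $\psi$ with compact support in $v$ and all $s\le t$,
\begin{equation}\label{green}
\int_\OO f(t)\psi(t)+\int_s^t\!\!\int_{\partial\Omega\times\R^3}(\mathrm{tr}f)\,\psi\,v\cdot n=\int_\OO f(s)\psi(s)+\int_s^t\!\!\int_\OO f\,\TT\psi .
\end{equation}
If fields $u_n$ of the same class converge to $u$ in $L^1_{\rm loc}(\R^+;L^1(\Omega))$, the corresponding solutions converge to $f$ in $L^\infty_{\rm loc}(\R^+;L^1(\OO))$.

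Suppose that $u\in L^2(s,t;H^1_0)\cap L^1(s,t;W^{1,\infty})$. Extend $u$ by zero, which does not increase $\|\nabla u\|_\infty$. Let $(\X,\V)$ solve
\[
\dot\X=\V,\qquad\dot\V=u(\sigma,\X)-\V,\qquad(\X,\V)(t)=(x,v).
\]
Then, almost everywhere,
\begin{equation}\label{rep}
f(t,x,v)=e^{3(t-s)}\,\mathbf 1_{\{\X(\sigma)\in\Omega\text{ for all }\sigma\in[s,t]\}}\,f\big(s,\X(s),\V(s)\big).
\end{equation}
By approximation, $\|f(t)\|_\infty\le e^{3(t-s)}\|f(s)\|_\infty$ in all cases.

\subsection{Interpolation of moments}

For $g\ge0$ on $\R^3$ and $0\le\ell\le k$, splitting the integral at $|v|=a$ and optimizing in $a$ gives
\begin{equation}\label{mom}
\int_{\R^3}|v|^\ell g\le C_k\|g\|_\infty^{\frac{k-\ell}{k+3}}\Big(\int_{\R^3}|v|^kg\Big)^{\frac{\ell+3}{k+3}} .
\end{equation}

\subsection{The Stokes semigroup}

For $1<p<\infty$, the projector $\mathbb P$ is bounded on $L^p(\Omega)$. The Stokes operator generates an exponentially decaying analytic semigroup on its range, and the domain of the operator embeds in $W^{2,p}(\Omega)$ \cite{Gi}. With the Gagliardo-Nirenberg inequalities and the semigroup property, this gives, for $p\le q\le\infty$ and $k\in\{0,1\}$,
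\begin{equation}\label{semi}
\|\nabla^ke^{-t\St}\mathbb Pg\|_q\le C_{p,q}\,t^{-\frac k2-\frac32(\frac1p-\frac1q)}e^{-ct}\|g\|_p .
\end{equation}

\subsection{Strong solutions of the forced Navier-Stokes equations}\label{A:strong}

There is $\eps_1=\eps_1(\Omega)\in(0,1)$ with the following property \cite[Appendix A.9]{EHM}. Let $u(T)\in H^1_{\dv}$ and $F\in L^2(T,T';L^2)$ satisfy
\[
\beta^2:=\|\nabla u(T)\|_2^2+\int_T^{T'}\|F\|_2^2\le\eps_1 .
\]
Then the Leray solution on $[T,T')$ with this datum and this source is unique, and
\[
\|\nabla u\|_{L^\infty(T,T';L^2)}^2+\int_T^{T'}\|u\|_{H^2}^2\le C\beta^2,
\]
where $C$ does not depend on $T$ or $T'$.

\end{document}
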